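# Classification of the entire solutions of time-dependent Fisher–KPP equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the entire solutions $0\le u<1$ of $\partial_tu=\Delta u+f(t,u)$ in every dimension, for KPP reactions with general time dependence. They form a space homeomorphic to the space of measures of mass less than one on a closed ball in $\mathbb R^N$. The squared radius of the ball is $\liminf_{s\to\infty}s^{-1}\int_{-s}^0\partial_uf(t,0)\,dt$. In dimension one we identify all transition fronts and their past and future speeds. In a stationary ergodic medium with mean growth rate $\hat a$, there is exactly one random front, up to shift, for each speed $c\ge2\sqrt{\hat a}$, and there are no others. This answers two questions of Salako and Shen.

## 1. Introduction and results

An *entire solution* of
$$\partial_tu=\Delta u+f(t,u),\qquad (t,x)\in\mathbb R\times\mathbb R^N,\tag{1}$$
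is a classical solution with values in $[0,1]$. The model case is $f=a(t)u(1-u)$. By the strong maximum principle, $u\equiv0$, $u\equiv1$ or $0<u<1$.

For $N=1$, a *front* is an entire solution with $u(t,-\infty)=1$ and $u(t,+\infty)=0$ for all $t$. It is a *transition front* if, for some function $m$, $u(t,m(t)+x)$ has these limits uniformly in $t$.

### Previous results

**Autonomous equations.** For concave $f=f(u)$ of class $C^2$, Hamel and Nadirashvili [HN] constructed entire solutions by superposing planar waves. They showed that their family contains every solution that tends to $0$ uniformly on $\{|x|\le c|t|\}$ as $t\to-\infty$, for some $c>2\sqrt{f'(0)}$. They conjectured that the family is dense among all entire solutions. Hamel and Rossi [HR1] identified the transition fronts in it.

Guo, Wang and Zhou [GWZ] recently proved the conjecture, and represented the critical solutions by measures on the sphere. Their proof uses invariance under time translation and the tail asymptotics of the critical wave.

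**Time-dependent equations.** Let $\underline a$ and $\overline a$ be the lower and upper limits of $\frac1{t-s}\int_s^t\partial_uf(r,0)\,dr$ as $t-s\to\infty$. Nadin and Rossi [NR] constructed transition fronts with decay rates $\lambda<\sqrt{\underline a}$, and Shen [Sh2] proved their stability. Salako and Shen [SS] extended these results to $f=a(t)u(1-u)$ under the condition
$$0<\underline a\le\overline a<\infty.\tag{U}$$
Following [Sh1], they also constructed a critical front.

In an ergodic medium with mean $\hat a$, they obtained random fronts of every average speed above $(\underline a+\hat a)/\sqrt{\underline a}$. They proved that monotone random transition fronts have speed at least $2\sqrt{\hat a}$. They asked whether the critical front has speed $2\sqrt{\hat a}$, and whether the intermediate speeds occur [SS, Remark 3.1]. They also proposed to replace (U) by $0<\hat a<\infty$.

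For reactions with limits as $t\to\pm\infty$, Hamel and Rossi [HR2] proved that transition fronts which are supercritical in the past have asymptotic speeds. They conjectured the same in the critical case. I know of no earlier classification for general time dependence.

### Assumptions

The functions $f$ and $\partial_uf$ are locally Hölder continuous on $\mathbb R\times[0,1]$, and $f(t,0)=f(t,1)=0$. Put
$$a(t)=\partial_uf(t,0),\qquad g=f/u,\qquad V=a-g,\qquad k=-u\,\partial_ug=g-\partial_uf .$$
We assume throughout that, for some $c_0,C_0>0$ and $\alpha\in(0,1]$,
$$0\le k\le C_0\,a(t)\,u^\alpha,\qquad g+k\ge c_0\,a(t),\tag{F}$$
and that
$$\Lambda:=\Big(\liminf_{s\to\infty}\frac1s\int_{-s}^0a(t)\,dt\Big)^{1/2}\in(0,\infty).$$
Condition (U) is assumed only where stated.

The second inequality in (F) reads $\partial_u(g/u)\le-c_0a/u^2$. Integrating (F) in $u$ therefore gives
$$c_0\,a\,(1-u)\le g\le a,\qquad V\le C_1a\,u^\alpha,\qquad C_1=C_0/\alpha.\tag{2}$$

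Condition (F) holds for $f=a(t)F(u)$ whenever $a\ge0$ and
$$F\in C^{1,\alpha},\quad F(0)=F(1)=0,\quad F'(0)=1,\quad F'(1)<0,\quad F(u)/u\text{ is nonincreasing}.\tag{3}$$
Thus $F$ need not be concave, and $a$ may be unbounded or vanish on long intervals.

### The classification

Given an entire solution $0<u<1$ and a standard Brownian motion $W$, consider the diffusion
$$dX_s=2\nabla\log u(-s,X_s)\,ds+\sqrt2\,dW_s,\qquad X_0=0 .$$
We show that $\lambda=-\lim_{s\to\infty}X_s/(2s)$ exists almost surely and lies in $K=\{\xi\in\mathbb R^N:|\xi|\le\Lambda\}$. The *spectral measure* of $u$ is
$$\mu_u=u(0,0)\cdot\operatorname{Law}(\lambda),$$
and we set $\mu_0=0$.

Let $\mathcal E$ be the set of entire solutions other than $1$, with the $C^{1,2}_{\rm loc}$ topology. Let $\mathcal M$ be the set of nonnegative Borel measures on $K$ of mass less than $1$, with the weak topology.

**Theorem 1.** *The map $u\mapsto\mu_u$ is a homeomorphism from $\mathcal E$ onto $\mathcal M$. Moreover, $\mu_u\le\mu_v$ implies $u\le v$.*

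In particular, finite superpositions of planar solutions are dense in $\mathcal E$ (see §6.4). This is the Hamel–Nadirashvili conjecture for time-dependent reactions. It contains the density theorem of [GWZ], with a different proof.

**Theorem 2.** *Let $N=1$ and let $0<u<1$ be an entire solution. Let $\underline\lambda$ and $\overline\lambda$ be the minimum and maximum of $\operatorname{supp}\mu_u$.*

*(a) The following are equivalent: $u$ is a front; $u(t,+\infty)=0$ for some $t$; $\mu_u([-\Lambda,0])=0$. Every front satisfies $\partial_xu<0$.*

*(b) For every $t$, $-x^{-1}\log u(t,x)\to\max(\underline\lambda,0)$ as $x\to+\infty$.*

*(c) Under (U), $u$ is a transition front if and only if $\underline\lambda>0$.*

*(d) Suppose that $t^{-1}\int_0^ta\to a_\pm\in(0,\infty)$ as $t\to\pm\infty$. Let $u$ be a front, define $m(t)$ by $u(t,m(t))=\frac12$, and put $\kappa=\min(\underline\lambda,\sqrt{a_+})$. Then*
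$$\lim_{t\to-\infty}\frac{m(t)}t=\overline\lambda+\frac{a_-}{\overline\lambda},\qquad \lim_{t\to+\infty}\frac{m(t)}t=\kappa+\frac{a_+}\kappa\in(0,\infty].$$

For reactions satisfying (F), part (d) gives the existence of speeds conjectured in [HR2]. It requires only that the averages of $a$ converge.

Now let $\vartheta_t$ be an ergodic measure-preserving flow on a probability space. Let $f=a(\vartheta_t\omega)F(u)$, where $F$ satisfies (3) and $a\ge0$ has locally Hölder paths. A *random front* is an almost sure entire solution of the form $U(x-m(t,\omega),\vartheta_t\omega)$, where $U$ and $m$ are measurable, $U(-\infty,\omega)=1$ and $U(+\infty,\omega)=0$.

**Theorem 3.** *Assume only that $a$ has mean $\hat a\in(0,\infty)$. For every $c\ge2\sqrt{\hat a}$ there is a random front with $m(t,\omega)/t\to c$ almost surely as $t\to\pm\infty$. It is strictly decreasing and unique up to a random shift. There are no other random fronts.*

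*If (U) holds almost surely, all these fronts are transition fronts, and the critical front of [SS] is the one with speed $2\sqrt{\hat a}$.*

Theorem 3 also covers the Itô equation $du=(\partial_x^2u+u(1-u))\,dt+\sigma u\,dW_t$ with $\sigma^2<2$. As observed in [SS, §1], dividing by the positive stationary homogeneous solution $Y$ gives (1) with $a=Y$, and $Y$ has mean $1-\sigma^2/2$. The speeds of random fronts from $Y$ to $0$ are therefore exactly $c\ge2\sqrt{1-\sigma^2/2}$.

We do not treat $x$-dependent media, or the convergence of solutions of the Cauchy problem to these fronts.

### Method

The process $X$ is the Doob transform of Brownian motion by $u$. The main step is to show that $\lambda$ generates its tail $\sigma$-field, including on the critical sphere $|\lambda|=\Lambda$. We bound the potential $V$ above by a potential that is convex in $x$ and still integrable along $X$. Brownian bridges in a convex potential are insensitive to sublinear changes of their endpoint. No asymptotics of critical fronts are needed.

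Several tools come from elsewhere:

- Lemma 1(a) uses Hamilton's argument [Ha]. Its autonomous case is in [GWZ].
- The nonlinear dilations of Lemma 6 appear in [GWZ] for autonomous equations.
- Lemma 3 uses the standard Bakry–Émery computation for Fisher information.
- The coupling in Lemma 8 is familiar from gradient interface models [FS].
- Lemma 10 uses Moser's method of averaging $\log u$ [Mo].

## 2. The backward diffusion

Fix an entire solution $0<u<1$ and a base point $(t_0,x_0)$. Put $B(s)=\int_{t_0-s}^{t_0}a$. Choose $\theta<1$ and $b>0$ with
$$u(t_0,x_0)\le\theta,\qquad B(1)\le1/b,\qquad B(s)\ge bs-1/b\quad(s\ge0).$$
Constants $c,C>0$ depend on $u$ and the base point only through $\theta$ and $b$. Under (U), one $b$ works for all $t_0$.

Let $w=\log u$, $q=\nabla w$ and $\mathcal G=-\partial_t+\Delta+2q\cdot\nabla$. Unless indicated otherwise, $g,k,V$ are evaluated at $(t,u(t,x))$. From $\partial_tw=\Delta w+|q|^2+g$ and $\nabla g=-kq$ we obtain
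$$\begin{gathered}\mathcal Gw=|q|^2-g,\qquad \mathcal Gq=kq,\qquad \mathcal G|q|^2=2|\nabla q|^2+2k|q|^2,\\ \mathcal Gu^\beta=\beta u^\beta\big((1+\beta)|q|^2-g\big).\end{gathered}\tag{4}$$

For a path $X$ and a function $\phi(t,x)$, write $\phi_s=\phi(t_0-s,X_s)$. Integrals such as $\int_0^sV$ are taken along the path. Let $\mathcal F_s$ be the natural filtration, and let $\mathbb W$ be the law of $x_0+\sqrt2W$. For a measure on paths, square brackets denote integration.

**Lemma 1.** *(a) $|q|\le\Lambda$ everywhere.*

*(b) With $\eta=c_0(1-\theta)$, for all $s\ge0$ and all $y$,*
$$w(t_0-s,y)\le w(t_0,x_0)-\eta B(s)+\Lambda\sqrt{2Ns}+\Lambda|y-x_0|.$$

*Proof.* (a) Fix $t_1$. First replace $u$ by the solution with datum $\varepsilon+(1-\varepsilon)u(t_1,\cdot)$ at time $t_1$, so that $w$ and $q$ are bounded on finite time intervals. By (4), the function $H=(t-t_1)|q|^2+w-\int_{t_1}^ta$ satisfies $\mathcal GH\ge0$. Since $H(t_1,\cdot)\le0$, the maximum principle gives $H\le0$.

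Letting $\varepsilon\to0$, we get $(t-t_1)|q|^2\le\int_{t_1}^ta-w$ for $u$ itself. Divide by $t-t_1$ and take the lower limit as $t_1\to-\infty$.

(b) Under $\mathbb W$, the process $u_s$ has drift $-f\le0$, so $\mathbb W[u_s]\le\theta$. The process $w_s$ has drift $-|q|^2-g\le-c_0a(1-u_s)$. Hence $\mathbb W[w_s]\le w(t_0,x_0)-\eta B(s)$. Finally, (a) gives $w(t_0-s,y)\le\mathbb W[w_s+\Lambda|X_s-y|]$. ∎

Let $\mathbb P=\mathbb P^u$, with expectation $\mathbb E$, be the law of the solution of $dX_s=2q_s\,ds+\sqrt2\,dW_s$ with $X_0=x_0$. Under $\mathbb P$, the process $\phi_s$ has drift $(\mathcal G\phi)_s$. Put $\mathbb Q=\mathbb Q^u=u(t_0,x_0)\mathbb P^u$. Girsanov's formula gives
$$\frac{d\mathbb Q}{d\mathbb W}\Big|_{\mathcal F_s}=u_s\,e^{\int_0^sg}=u_s\,e^{B(s)-\int_0^sV}.\tag{5}$$

**Lemma 2.** *Almost surely, $\lambda=-\lim X_s/(2s)=-\lim q_s$ exists. Moreover, $\mathbb E\int_0^\infty|\nabla q|^2\le\Lambda^2/2$, and*
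$$q_s=-\mathbb E\big[\lambda\,e^{-\int_s^\infty k}\,\big|\,\mathcal F_s\big],\tag{6}$$
$$\mathbb E|\lambda+q_s|^2\le2\big(\mathbb E|\lambda|^2-\mathbb E|q_s|^2\big).\tag{7}$$

*Proof.* By (4), $q_se^{-\int_0^sk}$ is a bounded martingale. Since $k\ge0$, the process $|q_s|$ and the positive and negative parts of each coordinate of $q_s$ are bounded submartingales. So $q_s$ converges, $X_s/(2s)$ has the same limit, and (6) follows. The bound on $\nabla q$ comes from the identity for $\mathcal G|q|^2$.

Put $\zeta=e^{-\int_s^\infty k}$. By (6), $\mathbb E|\zeta\lambda+q_s|^2=\mathbb E[\zeta^2|\lambda|^2]-\mathbb E|q_s|^2$. Also $|(1-\zeta)\lambda|^2\le(1-\zeta^2)|\lambda|^2$. These two facts give (7). ∎

Let $\mu_{t_0,x_0}$ be the image of $\mathbb Q$ under $\lambda$. It has mass $u(t_0,x_0)$, and $\mu_{0,0}=\mu_u$. **All the measures $\mu_{t,x}$ have the same null sets.** Indeed, diffusions from two base points have positive densities at any common earlier time, and the Markov property applies.

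## 3. The potential is integrable along the path

**Lemma 3.** *(a) For every $\beta>0$, $\mathbb E\int_0^\infty u^\beta|q|^4\le C_\beta$.*

*(b) There are $s_n\to\infty$ such that, for every $y\in\mathbb R^N$,*
$$u(t_0-s_n,X_{s_n}+y)/u_{s_n}\to e^{-\lambda\cdot y}\quad\text{in probability.}$$

*Proof.* In this proof $u,q,g$ are evaluated at $(t_0-s,x)$. For $s\ge1$ let $\psi$ solve
$$\partial_s\psi=\Delta\psi+g\psi,\qquad \psi(1,x)=u(t_0,x_0)^{-1}\exp\big(-(\Lambda+1)\sqrt{1+|x-x_0|^2}\big).$$
Put $\rho=u\psi$, $\sigma=\nabla\log\rho$ and $v=2q-\sigma$. Then
$$\partial_s\rho=\Delta\rho-2\operatorname{div}(q\rho)=-\operatorname{div}(v\rho).$$
So $\rho(s,\cdot)$ is the density of our diffusion started at $s=1$ from the measure $\rho(1,x)\,dx$. Its mass is at most $C$ by Lemma 1(b). By (5), the $\mathbb P$-density of $X_s$ is at most $C\rho(s,\cdot)$ for $s=1$, and hence for all $s\ge1$.

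We justify the integrations by parts below. On a finite time strip, values of $u$ at points within unit spatial distance are comparable, by Lemma 1(a) and $0\le g\le a$. Interior Schauder estimates for $u$ and $\nabla u$ then bound $\partial_sq$, $\nabla q$ and $\nabla^2q$. The function $\psi/\psi(1,\cdot)$ has initial value $1$ and solves a linear equation whose coefficients and their gradients are bounded and Hölder. Hence $\sigma,\partial_s\sigma,\nabla\sigma,\nabla^2\sigma$ are bounded on the strip, and $\rho$ decays exponentially in $x$.

Define the spatial integrals
$$D=\int|\nabla q|^2\rho,\quad I=\int|\sigma|^2\rho,\quad H=\int|\nabla\sigma|^2\rho,\quad \Sigma=\int|\sigma|^4\rho,\quad J=\int u^\beta|q|^4\rho .$$
Lemma 2, integrated over starting points, gives $\int_1^\infty D\,ds\le C$. Since $\partial_s\sigma=-\nabla(\operatorname{div}v+v\cdot\sigma)$,
$$I'=-2\sum_{i,j}\int\sigma_i\,\partial_j(\rho\,\partial_iv_j)=2\int\nabla\sigma:(2\nabla q-\nabla\sigma)\,\rho\le-H+4D .$$
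As $I(1)\le C$, we get $\int_1^\infty H\,ds\le C$. Next,
$$\Sigma=-\int\operatorname{div}(|\sigma|^2\sigma)\,\rho\le C\Sigma^{1/2}H^{1/2},$$
so $\Sigma\le CH$. Finally, since $\nabla u^\beta=\beta u^\beta q$ and $u\le1$,
$$\beta J=-\int u^\beta\big(\operatorname{div}(|q|^2q)+|q|^2q\cdot\sigma\big)\rho\le CJ^{1/2}D^{1/2}+J^{3/4}\Sigma^{1/4}.$$
Thus $J\le C_\beta(D+\Sigma)$, which proves (a).

Choose $s_n\to\infty$ with $D(s_n)+\Sigma(s_n)\to0$. Along this sequence, $\varepsilon_n=\|\nabla(q\rho)\|_{L^1}+\Lambda\|\nabla\rho\|_{L^1}\to0$. The identity
$$\big(q(x+y)-q(x)\big)\rho(x)=(q\rho)(x+y)-(q\rho)(x)-q(x+y)\big(\rho(x+y)-\rho(x)\big)$$
gives $\int|q(x+y)-q(x)|\rho\,dx\le|y|\varepsilon_n$. Integrating along the segment from $0$ to $y$,
$$\int|w(x+y)-w(x)-q(x)\cdot y|\,\rho\,dx\le|y|^2\varepsilon_n.$$
Since $q_{s_n}\to-\lambda$, (b) follows. ∎

Put $T_\beta=\int_0^\infty a\,u^\beta$, the integral being along the path.

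**Lemma 4.** *(a) Almost surely, $u_s\to0$ and $T_\beta<\infty$ for every $\beta>0$. In particular, $\int_0^\infty(V+k)<\infty$.*

*(b) $\mathbb E\,e^{-C_0T_\alpha}\ge c$.*

*Proof.* Let $\tau$ be a stopping time, let $\delta>0$, and put $\tau'=\inf\{s\ge\tau:|q_s|\le\delta\}$. The last two identities in (4), together with Lemma 3(a), give
$$\mathbb E\int_\tau^{\tau'}k\le\frac{\Lambda^2}{2\delta^2},\qquad \mathbb E\int_\tau^{\tau'}g\,u^\beta\le\frac1\beta+(1+\beta)\,\mathbb E\int_\tau^{\tau'}u^\beta|q|^2\le C_{\beta,\delta}.$$
Since $c_0a\le g+k$,
$$\mathbb E\int_\tau^{\tau'}a\,u^\beta\le C_{\beta,\delta}.\tag{8}$$

(a) Take $\tau=n$ and $\delta=1/j$ with $n,j\in\mathbb N$. The bounded process $(u^\beta_{s\wedge\tau'})_{s\ge n}$ has a drift of integrable total variation, so it converges. On $\{\tau'=\infty\}$ we have $T_\beta<\infty$ by (8), and the limit is $0$ because $B(\infty)=\infty$. These events cover $\{\lambda\ne0\}$.

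On $\{\lambda=0\}$ we have $X_s=o(s)$. Lemma 1(b) then gives $u_s\le e^{-\eta B(s)/2}$ for large $s$. This suffices, since $B'(s)=a(t_0-s)$.

(b) Take $\tau=\inf\{s:|q_s|\ge2\delta\}$. For $s\le\tau$ we have $|X_s-x_0|\le4\delta s+\sqrt2|W_s|$. By Lemma 1(b),
$$\mathbb E[u_s^\beta;\,s<\tau]\le2^N\exp\big(-\beta\eta B(s)+\beta\Lambda\sqrt{2Ns}+4\beta\Lambda\delta s+N\beta^2\Lambda^2s\big).$$
Choose $\delta\le\Lambda$ and $\beta\le\alpha$ so small that the right side is at most $Ce^{-\beta\eta B(s)/2}$. With (8), this gives $\mathbb E\int_0^{\tau'}au^\alpha\le C$.

Since $|q_s|$ is a bounded submartingale, on $\{\tau<\infty\}$ we have $2\delta\le\delta+\Lambda\,\mathbb P(\tau'=\infty\mid\mathcal F_\tau)$. Hence $\mathbb P(\tau'=\infty)\ge\delta/\Lambda$. Markov's inequality now gives $\mathbb P(T_\alpha\le C')\ge\delta/(2\Lambda)$ for a constant $C'$. ∎

## 4. Comparison along the path

**Lemma 5.** *Let $v$ be a solution with values in $(0,1]$, and put $r=v/u$.*

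*(a) If $v$ is entire and $0<\varepsilon\le1$, then $\mathbb Q^u(\sup_sr_s>\varepsilon)\le v(t_0,x_0)/\varepsilon$.*

*(b) If $v\le u$ is entire, then $r_\infty=\lim r_s$ exists $\mathbb P^u$-almost surely, and $\mathbb Q^v\ge r_\infty\mathbb Q^u$.*

*(c) If $v\le u$ solves the Cauchy problem from time $t_0-S$ with continuous datum, then*
$$1-r_0\ge\mathbb E\big[(1-r_S)\,e^{-C_0T_\alpha}\big].$$

*Proof.* We have $\mathcal Gr=(g(t,u)-g(t,v))\,r$, which is nonpositive where $r\le1$. Stopping when $r_s$ first reaches $[\varepsilon,\infty)$ gives (a).

In (b), $r_s$ is a bounded supermartingale. By (5), $d\mathbb Q^v/d\mathbb Q^u\ge r_s$ on $\mathcal F_s$. Letting $s\to\infty$ gives the inequality on $\bigcup_s\mathcal F_s$, and hence on all events.

In (c), assumption (F) gives
$$\mathcal G(1-r)=r\int_{ru}^uk(t,z)\frac{dz}z\le C_0au^\alpha\,r\log\frac1r\le C_0au^\alpha(1-r).$$
So $(1-r_s)\exp(-C_0\int_0^sau^\alpha)$ is a supermartingale on $[0,S]$. ∎

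The function $u/2$ is a subsolution. The solutions $v^S$ with $v^S(-S,\cdot)=u(-S,\cdot)/2$ therefore increase, as $S\to\infty$, to an entire solution $u^{(1)}$ with $u/2\le u^{(1)}\le u$. Put $u^{(n+1)}=(u^{(n)})^{(1)}$ for $n\ge1$, so that $2^{-n}u\le u^{(n)}\le u$. For integers $n\le0$, simply put $u^{(n)}=2^{-n}u$.

**Lemma 6.** *There is $\gamma=\gamma(\theta,b)<1$ such that*
$$u^{(n)}(t_0,x_0)\le\gamma^n\,u(t_0,x_0)\qquad(n\ge0).\tag{9}$$
*For all $t,x,y$ and all $n\in\mathbb Z$,*
$$\mu_{t,x}\{\lambda:e^{-\lambda\cdot y}>2^n\}\le u^{(n)}(t,x+y).\tag{10}$$

*Proof.* Lemmas 5(c) and 4(b) give $1-v^S/u\ge c/2$ at $(t_0,x_0)$. Let $S\to\infty$ and iterate. This proves (9).

For (10), take $(t,x)$ as base point and put $z=u(\cdot,\cdot+y)$. By Lemma 3(b), $\sup_sz_s/u_s\ge e^{-\lambda\cdot y}$ almost surely. So the left side of (10) is at most $\mathbb Q(\sup_sz_s/u_s>2^n)$. If $n\le0$, apply Lemma 5(a) with $v=z$ and $\varepsilon=2^n$. If $n>0$, apply it with $v=u^{(n)}(\cdot,\cdot+y)\ge2^{-n}z$ and $\varepsilon=1$. ∎

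## 5. The tail σ-field

In §§5–6 the base point is $(0,0)$.

**Lemma 7.** *There is a locally bounded Borel function $\widetilde V\ge V$ on $(-\infty,0]\times\mathbb R^N$, convex in $x$, such that $\int_0^\infty\widetilde V<\infty$ $\mathbb P^u$-almost surely.*

*Proof.* Choose $p>0$ with $2^p\gamma<1$, and put
$$G_t=\{x:\ u^{(n)}(t,x)\le2^{-pn}\text{ for all }n\ge0\}.$$
By Lemma 5(a) and (9), $\mathbb P(\sup_su^{(n)}_s/u_s>2^{-pn})\le(2^p\gamma)^n$. By Borel–Cantelli, almost surely all but finitely many of the defining inequalities hold along the whole path. The others hold for large $s$, because $u^{(n)}_s\le u_s\to0$. Thus
$$X_s\in G_{-s}\quad\text{for all large }s,\text{ almost surely.}\tag{11}$$
In particular, we can fix $s_0$ and one continuous path that lies in $G_{-s}$ for all $s\ge s_0$.

Put $p'=p/(1+p)$. Let $x=\sum\tau_ix_i$ be a convex combination of points of $G_t$, and put $\ell=\sum\tau_iw(t,x_i)\le0$. We claim that
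$$u(t,x)\le2(N+2)\,e^{p'\ell}.\tag{12}$$
By Carathéodory's theorem in $\mathbb R^{N+1}$, we may assume there are at most $N+2$ points. Write $u_i=u(t,x_i)$, and choose integers $n_i$ with $2^{n_i}<u_ie^{-\ell}\le2^{n_i+1}$.

For any $\lambda$, both $-\lambda\cdot(x_i-x)$ and $\log u_i-\ell$ have weighted average zero over $i$. Hence $e^{-\lambda\cdot(x_i-x)}\ge u_ie^{-\ell}>2^{n_i}$ for some $i$. By (10),
$$u(t,x)=\mu_{t,x}(K)\le\sum_iu^{(n_i)}(t,x_i).$$
If $n_i\le0$, the $i$-th term equals $2^{-n_i}u_i\le2e^\ell$. If $n_i>0$, it is at most
$$\min\{u_i,\ (2e^\ell/u_i)^p\}\le(2e^\ell)^{p'}.$$
This proves (12).

For $t\le-s_0$ define
$$\Phi(t,x)=\inf\Big\{\sum\tau_iw(t,x_i)+\frac\Lambda{p'}\Big|x-\sum\tau_ix_i\Big|\Big\},$$
where the infimum is over all convex combinations of points of $G_t$. The function $\Phi$ is convex in $x$. It is Borel, since its strict sublevel sets are projections of $\sigma$-compact sets. The fixed path shows that it is locally bounded above.

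Clearly $\Phi\le w$ on $G_t$. By (12) and Lemma 1(a), $u\le2(N+2)e^{p'\Phi}$ for all $x$. Set
$$\widetilde V=C_1(2N+4)^\alpha\,a\,e^{\alpha p'\Phi}\quad(t\le-s_0),\qquad \widetilde V=a\quad(t>-s_0).$$
Then $\widetilde V$ is convex in $x$, and $\widetilde V\ge V$ by (2). By (11), eventually $\widetilde V\le Cau^{\alpha p'}$ along the path. Lemma 4(a) finishes the proof. ∎

Let $\mathbb B_{S,y}$ be $\mathbb W$ on $[0,S]$, conditioned on $X_S=y$. Let $\widetilde{\mathbb B}_{S,y}$ be the probability measure proportional to $e^{-\int_0^S\widetilde V}\,\mathbb B_{S,y}$.

**Lemma 8.** *Let $\Psi$ be a bounded Lipschitz function of the values of $X$ at finitely many dyadic times. For all large integers $S$ and all $y,y'$,*
$$\big|\widetilde{\mathbb B}_{S,y}[\Psi]-\widetilde{\mathbb B}_{S,y'}[\Psi]\big|\le C_\Psi\,|y-y'|/S .$$

*Proof.* Take a small mesh $h=2^{-l}$. Put $n=S/h$ and $\phi_j(x)=\int_{jh}^{(j+1)h}\widetilde V(-s,x)\,ds$. For every continuous path, $\sum_{j<n}\phi_j(X_{jh})\to\int_0^S\widetilde V$ as $h\to0$. By bounded convergence, it suffices to prove the estimate, uniformly in $h$, for the densities on $(\mathbb R^N)^{n-1}$ proportional to $e^{-E_y}$, where
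$$E_y=\sum_{j=0}^{n-1}\frac{|x_{j+1}-x_j|^2}{4h}+\sum_{j=1}^{n-1}\phi_j(x_j),\qquad x_0=0,\quad x_n=y .$$
By Moreau–Yosida approximation, we may assume that the convex functions $\phi_j$ have Lipschitz gradients.

Run the Langevin equations $dx=-\nabla E_y\,d\tau+\sqrt2\,dW$ and $dx'=-\nabla E_{y'}\,d\tau+\sqrt2\,dW$, with the same noise and the same initial point. Since $\nabla\phi_j$ is monotone, the distances $d_j=|x_j-x_j'|$ satisfy, for almost every $\tau$,
$$\dot d_j\le\frac{d_{j+1}-2d_j+d_{j-1}}{2h},\qquad d_0=0,\quad d_n=|y-y'|.$$
The discrete maximum principle gives $d_j\le(jh/S)|y-y'|$ for all $\tau$. The energies are uniformly convex, so the two processes converge in law to the two densities. The estimate follows. ∎

Let $\mathcal T_S=\sigma(X_s:s\ge S)$ and $\mathcal T=\bigcap_S\mathcal T_S$.

**Proposition 9.** *Every bounded $\mathcal T$-measurable variable is $\mathbb P^u$-almost surely a Borel function of $\lambda$.*

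*Proof.* By Lemma 7, the probability measure $\widetilde{\mathbb P}$ proportional to $e^{-\int_0^\infty(\widetilde V-V)}\,\mathbb P$ is equivalent to $\mathbb P$. By (5) and the Markov property, the $\mathbb P$-law of $X|_{[0,S]}$ given $\mathcal T_S$ is proportional to $e^{-\int_0^SV}\mathbb B_{S,X_S}$. Its $\widetilde{\mathbb P}$-law given $\mathcal T_S$ is therefore $\widetilde{\mathbb B}_{S,X_S}$.

For $\Psi$ as in Lemma 8, this gives
$$\widetilde{\mathbb E}[\Psi\mid\mathcal T_S]=\Psi_S\big(-X_S/(2S)\big),$$
where the functions $\Psi_S$ are bounded and Lipschitz uniformly in $S$. A subsequence converges locally uniformly to some $\Psi_\infty$. Backward martingale convergence gives $\widetilde{\mathbb E}[\Psi\mid\mathcal T]=\Psi_\infty(\lambda)$.

Such $\Psi$ are dense in $L^1(\widetilde{\mathbb P})$. Hence every conditional expectation given $\mathcal T$ is a function of $\lambda$. ∎

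## 6. Proof of Theorem 1

### 6.1 Comparison and injectivity

Let $u,v\in\mathcal E$ with $\mu_u\le\mu_v$. We may assume $u,v>0$. Let $z^S$ be the solution equal to $\max(u,v)$ at time $-S$. As $S\to\infty$, it increases to an entire solution $z\ge\max(u,v)$.

The sum $u+v$ is a supersolution of the linear equation $\partial_t\phi=\Delta\phi+g(t,z^S)\phi$. So $z\le u+v$. Lemma 1(b) gives $z(-s,0)\to0$, and hence $z<1$.

Work under $\mathbb P^z$. By Lemma 5(b) and Proposition 9, there are Borel functions $\chi_u,\chi_v$ with
$$u_s/z_s\to\chi_u(\lambda),\qquad v_s/z_s\to\chi_v(\lambda),\qquad \mu_u\ge\chi_u\,\mu_z,\qquad\mu_v\ge\chi_v\,\mu_z .$$
Lemma 5(c), with $T_\alpha$ computed for $z$, gives
$$1-\frac{z^S(0,0)}{z(0,0)}\ge\mathbb E^z\Big[\Big(1-\frac{\max(u_S,v_S)}{z_S}\Big)e^{-C_0T_\alpha}\Big].$$
The left side tends to $0$, and $T_\alpha<\infty$ almost surely. Therefore $\max(\chi_u,\chi_v)=1$ $\mu_z$-almost everywhere.

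Since $\mu_v\ge\mu_u$, we conclude that $\mu_v\ge\mu_z$. Comparing masses gives $v(0,0)\ge z(0,0)$. By the strong maximum principle, $v=z\ge u$. In particular, $u\mapsto\mu_u$ is injective.

### 6.2 Estimates inside the ball

**Lemma 10.** *Let $0<\varepsilon<1$, $t_1<t_2$ and $x_2-x_1=2\xi(t_2-t_1)$. Put $\Gamma(r)=\int_r^{t_2}\big((1-\varepsilon)a(t)-|\xi|^2-\varepsilon\big)dt$. Then*
$$w(t_2,x_2)\ge\min\Big\{w(t_1,x_1)+\Gamma(t_1),\ \min_{[t_1,t_2]}\Gamma\Big\}-C_\varepsilon,$$
*where $C_\varepsilon$ is independent of $u$ and of the two points.*

*Proof.* Choose $\phi\in C_c^\infty(\{|y|<L\})$ with $\int\phi^2=1$ and $\int|\nabla\phi|^2\le\varepsilon$, where $L=L(\varepsilon)$. Put
$$\bar w(t)=\int w\big(t,x_1+2\xi(t-t_1)+y\big)\,\phi(y)^2\,dy.$$
On the moving ball we have $|w-\bar w|\le2\Lambda L$. Integration by parts gives
$$\bar w'=\int|(q+\xi)\phi-\nabla\phi|^2-\int|\nabla\phi|^2-|\xi|^2+\int g\,\phi^2 .$$
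By (2), there is $M=M(\varepsilon)$ such that $\bar w'\ge(1-\varepsilon)a-|\xi|^2-\varepsilon$ whenever $\bar w\le-M$. Integrate from the last time in $[t_1,t_2]$ at which $\bar w\ge-M$, or from $t_1$ if there is no such time. ∎

Let $\mathcal E_\theta=\{u\in\mathcal E:u(0,0)\le\theta\}$. It is compact by parabolic estimates. Let $\mathbb W^\xi$ be the law of $-2\xi s+\sqrt2W_s$.

**Lemma 11.** *Let $R<\Lambda$. Uniformly over nonzero $u\in\mathcal E_\theta$,*
$$\mathbb B_{S,y}\big[e^{-\int_0^SV}\big]\ge c_R\quad(|y|\le2RS),\qquad \mathbb W^\xi\big[e^{-\int_0^\infty V}\big]\ge c_R\quad(|\xi|\le R).\tag{13}$$
*If $\varphi$ is Lipschitz with compact support in $\{|\xi|<\Lambda\}$, then with the same uniformity*
$$\big|\mathbb E\varphi\big(-X_s/(2s)\big)-\mathbb E\varphi(\lambda)\big|\le C_\varphi\,s^{-1/2}.\tag{14}$$

*Proof.* Choose $R'\in(R,\Lambda)$ and $\varepsilon>0$ with $(1-2\varepsilon)\Lambda^2>R'^2+\varepsilon$. For $|x|\le2R's$, apply Lemma 10 to $u^{(n)}$ between $(-s,x)$ and $(0,0)$. Here $\Gamma(-r)\ge\varepsilon B(r)-C$ for all $r\ge0$.

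By (9), we can fix $n$, independently of $u$, so that $\log u^{(n)}(0,0)<-C-C_\varepsilon$. The minimum in Lemma 10 must then be its first term. Since $u\le2^nu^{(n)}$, we obtain
$$u(-s,x)\le C_R\,e^{-\varepsilon B(s)}\qquad(|x|\le2R's).$$

Realize the bridge as $sy/S+\sqrt2(W_s-sW_S/S)$. Since $W_s=o(s)$, there is $L=L(R,R')$ such that each law in (13) gives probability at least $\frac12$ to the event $\{|X_s|\le2R's+L\text{ for all }s\}$. On this event $\int V\le C_R$, by the last display, Lemma 1(a) and (2). This proves (13).

For (14), let $\varphi$ be supported in $\{|\xi|\le R_0\}$, and fix $R\in(R_0,\Lambda)$. Write
$$Y_s:=-\frac{X_s}{2s}=\bar p_s-\frac{W_s}{\sqrt2\,s},\qquad \bar p_s=-\frac1s\int_0^sq .\tag{15}$$
Let $S=(1+\delta)s$, where $4\Lambda\delta=R-R_0$. Then $|\bar p_S-\bar p_s|\le(R-R_0)/2$.

If $|Y_S|>R$ and $\varphi(Y_S)\ne\varphi(Y_s)$, then $|Y_S-Y_s|\ge R-R_0$. By (15), this event has probability at most $Cs^{-1/2}$.

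On $\{|Y_S|\le R\}$, (13) shows that the law of $X|_{[0,S]}$ given $X_S$ is at most $c_R^{-1}\mathbb B_{S,X_S}$. Under this bridge, $|Y_S-Y_s|$ has mean at most $Cs^{-1/2}$.

Thus $\mathbb E|\varphi(Y_S)-\varphi(Y_s)|\le C_\varphi s^{-1/2}$. Summing over the times $(1+\delta)^js$ gives (14). ∎

### 6.3 Continuity

Let $u_n\to u$ in $\mathcal E_\theta$. If $u=0$, the masses of $\mu_{u_n}$ tend to $0$. Suppose that $u>0$.

For fixed $s$, (5) shows that the law of $(X_s,q_s)$ for $u_n$ converges to that for $u$. By (14), $\mathbb E^{u_n}\varphi(\lambda)\to\mathbb E^u\varphi(\lambda)$ for every Lipschitz $\varphi$ with compact support in the open ball. Approximating $(\Lambda^2-|\xi|^2)^+$ uniformly by such functions gives $\mathbb E^{u_n}|\lambda|^2\to\mathbb E^u|\lambda|^2$. Now (7) yields
$$\limsup_n\mathbb E^{u_n}|\lambda+q_s|^2\le2\big(\mathbb E^u|\lambda|^2-\mathbb E^u|q_s|^2\big).$$
The right side tends to $0$ as $s\to\infty$. Since the laws of $q_s$ converge for each $s$, so do the laws of $\lambda$. Hence $\mu_{u_n}\to\mu_u$.

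### 6.4 Surjectivity

First let $\mu=\sum_im_i\delta_{\lambda_i}$ be a finite sum with $m_i>0$, $|\lambda_i|<\Lambda$ and $\theta=\sum m_i<1$. For a vector $\nu$ of positive weights, put
$$h(t,x)=\sum_i\nu_i\exp\Big(-\lambda_i\cdot x+|\lambda_i|^2t+\int_0^ta\Big).$$
The function $\min(1,h)$ is a supersolution. So the solutions $u^S$ equal to it at time $-S$ decrease, as $S\to\infty$, to an entire solution $u_\nu\le h$. Since $h(-s,0)\to0$, we have $u_\nu\in\mathcal E$.

For $A\in\mathcal F_s$ and $S\ge s$, the Feynman–Kac and Cameron–Martin formulas give
$$\mathbb W\big[u^S_s\,e^{\int_0^sg(u^S)};A\big]=\sum_i\nu_i\,\mathbb W^{\lambda_i}\big[\min(1,1/h_S)\,e^{-\int_0^SV(u^S)};A\big].$$
Under $\mathbb W^{\lambda_i}$ we have $h_s\le\exp(|\lambda_i|^2s-B(s)+o(s))$. As $|\lambda_i|<\Lambda$, it follows that $h_s\to0$ and $\int_0^\infty ah^\alpha<\infty$ almost surely.

Let $S\to\infty$, using $V(u^S)\le C_1ah^\alpha$ and (5). We find that $u_\nu>0$ and
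$$\mu_{u_\nu}=\sum_i\nu_iZ_i(\nu)\,\delta_{\lambda_i},\qquad Z_i(\nu)=\mathbb W^{\lambda_i}\big[e^{-\int_0^\infty V(u_\nu)}\big]\in(0,1].$$
If $\nu\le\nu'\le M\nu$, comparison gives $u_\nu\le u_{\nu'}\le Mu_\nu$. So each $Z_i$ is nonincreasing and continuous in $\nu$.

Define $\nu^0_i=m_i$ and $\nu_i^{j+1}=m_i/Z_i(\nu^j)$. By induction, the sequence $\nu^j$ is nondecreasing. Moreover,
$$u_{\nu^j}(0,0)=\sum_i\nu^j_iZ_i(\nu^j)\le\sum_i\nu_i^{j+1}Z_i(\nu^j)=\theta.$$
By (13), the numbers $Z_i(\nu^j)$ are bounded away from zero. So $\nu^j$ converges to a finite $\nu$, and $\mu_{u_\nu}=\mu$.

The image of the compact set $\mathcal E_\theta$ is closed. It contains a dense subset of the measures of mass at most $\theta$, so it contains all of them. A continuous bijection between compact metric spaces is a homeomorphism. Every convergent sequence in $\mathcal M$ has masses at most some $\theta<1$, so Theorem 1 follows. ∎

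**Remark.** The solutions $u_\nu$ are dense in $\mathcal E$. Let $\varphi_i$ be the planar solution built from the $i$-th exponential alone. Comparison as in §6.1 gives $\max_i\varphi_i\le u_\nu\le\sum_i\varphi_i$. For autonomous $f$, each $\varphi_i$ is a travelling wave, or a spatially homogeneous solution if $\lambda_i=0$. The bound $u_\nu\le h$ then implies the decay condition of [HN] recalled in §1. For concave $C^2$ reactions, $u_\nu$ thus belongs to their family, and their conjecture follows.

## 7. Proof of Theorem 2

Recall that all the measures $\mu_{t,x}$ have the same null sets.

**(a)** By (10) with $n=-1$, we have $\mu_{t,0}\{\lambda\le0\}\le2u(t,y)$ for $y>0$. So $u(t,+\infty)=0$ for one $t$ implies $\mu_u([-\Lambda,0])=0$.

Conversely, assume $\mu_u([-\Lambda,0])=0$. By (6) and Lemma 4(a),
$$0<-q\le\overline\lambda\quad\text{everywhere.}\tag{16}$$
Suppose that $u(t,-\infty)=\theta<1$ for some $t$. Then (9) and (10) give $\mu_{t,0}\{e^{\lambda y}>2^n\}\le\gamma^n$ for all $y$ and all $n\ge0$. Letting $y\to\infty$ and then $n\to\infty$ gives $u(t,0)=0$, a contradiction.

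The function $v(t)=u(t,+\infty)$ solves $v'=f(t,v)\le av$. Thus $u_se^{B(s)}\ge v(t_0)$, and (5) gives $\mathbb Q\ge v(t_0)\,e^{-\int_0^\infty V}\,\mathbb W$. Under $\mathbb W$ we have $\lambda=0$, and $\int_0^\infty V<\infty$ by Lemma 1(b). Since $\mu_u\{0\}=0$, we get $v(t_0)=0$ for every $t_0$.

**(b)** After a time shift we may take $t=0$. Let $\xi>\max(\underline\lambda,0)$ and $y>0$. Choose $n$ with $2^n\le e^{-\xi y}<2^{n+1}$. Then (10) gives
$$0<\mu_u\{\lambda<\xi\}\le2e^{\xi y}u(0,y).$$
This is the required lower bound on $u$. As $u\le1$, it settles the case $\underline\lambda\le0$.

Now let $0<\xi<\underline\lambda$. Choose a Lipschitz $\varphi$ with compact support in $(-\Lambda,\Lambda)$ such that $\varphi(r)=(\xi-r)^+$ for $r\ge0$. Use the base point $(0,y)$ with $y\ge0$. The constants are uniform in $y$, because $u$ is decreasing.

We have $\varphi(\lambda)=0$ and $\bar p_s\ge0$. So (14) and (15) give $\mathbb E\bar p_s\ge\xi-C_\varphi s^{-1/2}$. On the other hand, $\mathcal Gq=kq$ gives
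$$\mathbb E\bar p_s\le-q(0,y)+\Lambda\,\mathbb E\int_0^sk .$$
For fixed $s$ the last term tends to $0$ as $y\to\infty$, since the drift is bounded and $u(\cdot,+\infty)=0$. Letting $s\to\infty$ afterwards, we get $\liminf_{y\to\infty}(-q(0,y))\ge\xi$. This proves (b).

**(c)** Under (U), $\gamma$ depends only on $\theta$. Suppose that $\underline\lambda>0$ and $u(t,x)\le\theta$. If $e^{\underline\lambda y}>2^n$ with $n\ge0$, then (10) at $(t,x+y)$ gives
$$u(t,x+y)\le u^{(n)}(t,x)\le\gamma^n .$$
So the distance between any two level sets of $u(t,\cdot)$ is bounded uniformly in $t$. Hence $u$ is a transition front.

Conversely, let $u$ be a transition front, with $u(t,m(t))=\frac12$. By (U), $u(t+1,\cdot)\le Ce^{\Delta}u(t,\cdot)$. So $m(t+1)\le m(t)+L$ for some constant $L>0$, and $u(n,m(0)+Ln)\le\frac12$ for $n\in\mathbb N$. Lemma 1(b) at this base point gives $u(0,m(0)+Ln)\le Ce^{-cn}$. By (b), $\underline\lambda>0$.

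**(d)** We use two observations. First, let $t_1<t_2$ lie on the same side of $0$, with $|t_i|=O(T)$ as $T\to\infty$. Suppose that $x_2-x_1=2\xi(t_2-t_1)$ with $\xi^2\le a_\pm+o(1)$. Lemma 10, with $\varepsilon$ arbitrarily small, gives
$$w(t_2,x_2)\ge\min\big\{0,\ w(t_1,x_1)+(a_\pm-\xi^2)(t_2-t_1)\big\}-o(T).\tag{17}$$
Second, for any speed $c$, as $t\to+\infty$ or as $t\to-\infty$,
$$w(t,ct)\ge-o(|t|)\quad\Longrightarrow\quad m(t)\ge ct-o(|t|).\tag{18}$$
Indeed, fix a small $\varepsilon>0$. If $u(t+\varepsilon|t|,ct)\le\frac12$, then Lemma 1(b) gives $w(t,ct)\le-\frac12c_0a_\pm\varepsilon|t|+o(|t|)$. So $m(t+\varepsilon|t|)\ge ct$ for large $|t|$, which gives (18).

*Future speed.* For $0<\xi<\kappa$, part (b) gives $u(0,x)\le Me^{-\xi x}$ for some $M$. By comparison, $u(t,x)\le M\exp(-\xi x+\xi^2t+\int_0^ta)$ for $t\ge0$. Hence $\limsup m(t)/t\le\xi+a_+/\xi$.

Now take $\xi>0$ in $[\kappa,\sqrt{a_+}]$. Put $c=\xi+a_+/\xi$ and $x_1=(c-2\xi)t\ge0$. Either $x_1=0$ or $\underline\lambda\le\xi$. In both cases (b) gives
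$$w(0,x_1)\ge-\xi x_1-o(t)=-(a_+-\xi^2)t-o(t).$$
By (17) and (18), $\liminf m(t)/t\ge c$. Letting $\xi\to\kappa$ in the two bounds gives the future speed.

*Past speed.* Here $\Lambda^2=a_-$. With base point $(0,0)$, (4) and Lemma 4(a) give, almost surely,
$$X_s=-2\lambda s+o(s),\qquad w_s=(\lambda^2-a_-)s+o(s),\qquad u_s\to0 .$$
Fix such a path, with $\lambda\in(0,\overline\lambda]$ as close to $\overline\lambda$ as we wish. Eventually $X_s>m(-s)$, so (16) gives
$$m(-s)\le X_s+\frac{w_s+\log2}{\overline\lambda}=-\Big(2\lambda+\frac{a_--\lambda^2}{\overline\lambda}\Big)s+o(s).$$

For the opposite bound, put $c=\lambda+a_-/\lambda\ge2\lambda$ and take $M$ large. Apply (17) between $(-Ms,X_{Ms})$ and $(-s,-cs)$. Here $\xi\to\lambda-\frac{c-2\lambda}{2(M-1)}\in[0,\Lambda]$, and we obtain
$$w(-s,-cs)\ge-\frac{(c-2\lambda)^2}{4(M-1)}\,s-o(s).$$
Since $M$ is arbitrary, (18) gives $m(-s)\ge-cs-o(s)$. Let $\lambda\to\overline\lambda$ in both bounds. ∎

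## 8. Proof of Theorem 3

By Birkhoff's theorem, $a_\pm=\hat a$ and $\Lambda=\sqrt{\hat a}$ on an invariant set of full measure. The function $c(\xi)=\xi+\hat a/\xi$ is a decreasing bijection from $(0,\Lambda]$ onto $[2\sqrt{\hat a},\infty)$. Put $c(0)=\infty$.

**Existence.** For $\xi\in(0,\Lambda]$, let $u_\xi(\cdot,\cdot;\omega)$ be the solution with spectral measure $\frac12\delta_\xi$. By Theorem 2 it is a strictly decreasing front, with past and future speed $c(\xi)$. Under (U) it is a transition front.

It is measurable in $\omega$. For $\xi<\Lambda$, it is the translate, centred at level $\frac12$, of the monotone limit of Cauchy solutions in §6.4 with one exponential. For $\xi=\Lambda$, it is the limit of these solutions as $\xi\uparrow\Lambda$, by Theorem 1.

Put $U_\xi(x,\omega)=u_\xi(0,x;\omega)$, and let $m(t,\omega)$ be the position of the level $\frac12$. The function $u_\xi(t+\cdot,m(t,\omega)+\cdot;\omega)$ solves the equation for $\vartheta_t\omega$ and has spectral measure $\frac12\delta_\xi$. By Theorem 1 it equals $u_\xi(\cdot,\cdot;\vartheta_t\omega)$. Hence
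$$u_\xi(t,x;\omega)=U_\xi\big(x-m(t,\omega),\vartheta_t\omega\big).$$

**Uniqueness.** Let $u=U(x-m(t,\omega),\vartheta_t\omega)$ be any random front. By Theorem 2(a) it is almost surely a strictly decreasing front. After random shifts we may assume that $U(0,\omega)=\frac12$ and $m(0,\omega)=0$.

Uniqueness for the Cauchy problem gives $-m(-n,\omega)=m(n,\vartheta_{-n}\omega)$ almost surely. By Theorem 2(d), the past speed $c(\overline\lambda)$ and the future speed $c(\underline\lambda)$ therefore have the same law. Since $c(\overline\lambda)\le c(\underline\lambda)$, they are almost surely equal.

Thus $\mu_u=\frac12\delta_{\xi(\omega)}$ for some $\xi(\omega)\in(0,\Lambda]$. By Theorem 2(b), $\xi(\omega)$ is the decay rate of $U(\cdot,\vartheta_t\omega)$ for every $t$. So $\xi$ is measurable and invariant, and hence constant. Theorem 1 gives $U=U_\xi$.

**The critical front.** The critical random front of [SS, Theorem 3.2(2)] is constructed as follows. Start from Heaviside data at time $-s$, centre the solution at level $\frac12$ at time $0$, and let $s\to\infty$.

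By the Sturm property [SS, Lemma 3.4(1)], a Heaviside solution minus any front changes sign at most once in $x$, from positive to negative. The critical profile is therefore at most $U_\Lambda$ on $x\ge0$, so its decay rate is at least $\Lambda$. By uniqueness it equals $U_\Lambda$, and its speed is $2\sqrt{\hat a}$. ∎
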